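\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cut}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
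\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Lattice and non-lattice packings in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simultaneous packing and covering constant $\gamma(\X)$ measures the holes left by the best packing of a Banach space $\X$ by unit balls, and $\gamma^*(\X)$ does the same for lattice packings. In infinite dimensions $1\leq\gamma\leq\gamma^*\leq2$, and the two constants agree in every space where both have been computed. We show that they are essentially independent.
\begin{enumerate}
\item For all $1\leq a\leq b<2$ there is a Banach space with $\gamma=a$ and $\gamma^*=b$. In particular, a Banach space can be tiled by translates of its unit ball while each of its lattice packings leaves room for a further ball of radius almost $1$. Thus the Venkov--McMullen theorem fails in infinite dimensions.
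\item The separable Hilbert space has equivalent norms with $\gamma$ arbitrarily close to $1$ and $\gamma^*>1.02$.
\end{enumerate}
This settles the infinite-dimensional case of a problem of De Bernardi, Russo, Sezgek, and Somaglia.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic questions about any packing problem is whether its optimum is reached by a lattice. We study this question for the problem, going back to Rogers \cite{Rogers}, of making the holes of a packing small. For a normed space $\X$, let $\gamma(\X)$ be the infimum of the numbers $\varrho$ for which some packing by unit balls becomes a covering when all radii are increased to $\varrho$. The constant $\gamma^*(\X)$ is obtained by admitting only packings whose centres form a subgroup.

In finite dimensions the two constants are closely tied. They coincide in every normed plane and in Euclidean $3$-space, see the survey \cite{Zong}. Moreover, by the theorem of Venkov \cite{Venkov} and McMullen \cite{McMullen}, a convex body that tiles $\R^n$ by translations also admits a lattice tiling. Hence $\gamma(\X)=1$ implies $\gamma^*(\X)=1$ when $\dim\X<\infty$. That the constants can nevertheless differ was shown only recently by Ahrend and Dutour Sikiri\'c \cite{AD}. They found a two-periodic set which, together with Horv\'ath's solution of the five-dimensional lattice problem (see \cite{SV}), gives
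\[
\gamma(\ell_2^5)\leq\frac{9}{\sqrt{40}}=1.4230\ldots<1.4494\ldots=\gamma^*(\ell_2^5).
\]
For the lattice problem in dimension six, see \cite{AS}.

In infinite dimensions the known results all point towards equality. Klee \cite{Klee} tiled $\ell_1(\kappa)$ by unit balls when $\kappa^\omega=\kappa$, and De Bernardi, Russo, and Somaglia \cite{DRS} showed that this can be done with a lattice. Swanepoel \cite{Swanepoel} found that $\gamma(\ell_p)=2^{1-1/p}$, and $\gamma^*(\ell_p)$ has the same value \cite{DRS}. The trivial bound $\gamma\leq2$ also holds for lattices \cite{DRS}, so that
\begin{equation}\label{eq:trivial}
1\leq\gamma(\X)\leq\gamma^*(\X)\leq2
\end{equation}
for every infinite-dimensional $\X$. De Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS} then computed both constants for separable octahedral spaces, for $L_p(\mu)$ with $p\leq2$, for many $\mathcal C(\mathcal K)$ spaces, and for various direct sums. They obtained equality each time, and closed their paper with the following question.

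\begin{problem}[{\cite[Problem 7.6]{DRSS}}]\label{pb:main}
Can $\gamma(\X)$ and $\gamma^*(\X)$ be different?
\end{problem}

They also raised the possibility that the constants differ in some Euclidean space and yet agree in all infinite-dimensional spaces. The example in \cite{AD} confirms the first half of this scenario. It does not decide the second, since a single additional dimension already allows a lattice to imitate that example (Remark \ref{rmk:imitate}). Our first result refutes the second half within the isomorphism class of $\ell_2$.

\begin{mainth}\label{mth:A}
For every $\e>0$ there is a Banach space $\X$, isomorphic to $\ell_2$, such that
\[
\gamma(\X)\leq1+\e\qquad\text{and}\qquad\gamma^*(\X)\geq\frac{5}{2\sqrt6}=1.0206\ldots.
\]
\end{mainth}

The norm is explicit: $\X$ is the $\ell_1$-sum of sufficiently many copies of $\ell_2$, each carrying Bynum's norm $\|y^+\|_2+\|y^-\|_2$. The lower bound does not depend on $\e$, so these spaces have packings arbitrarily close to tilings, whereas their lattice packings stay uniformly away from tilings.

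It is then natural to ask which relations between the two constants survive in general. Our main result is that there are none beyond \eqref{eq:trivial}, except possibly when $\gamma^*=2$.

\begin{mainth}\label{mth:B}
For all real numbers $1\leq a\leq b<2$ there is a Banach space $\X$ such that
\[
\gamma(\X)=a\qquad\text{and}\qquad\gamma^*(\X)=b,
\]
and both infima are attained.

In particular, for every $\e>0$ there is a Banach space $\X$ that is tiled by translates of its unit ball and satisfies $\gamma^*(\X)>2-\e$.
\end{mainth}

To our knowledge, these are the first normed spaces that can be tiled by translates of their unit ball but not by a lattice of translates. The failure of the Venkov--McMullen theorem is as severe as \eqref{eq:trivial} permits, up to $\e$. The best packing has no holes at all, while the best lattice packing is hardly better than an arbitrary maximal packing. In particular, the supremum of $\gamma^*/\gamma$ over infinite-dimensional Banach spaces equals $2$. The spaces in Theorem \ref{mth:B} are non-separable, of density $\beth_{\omega_1}^+$, and no axioms beyond ZFC are used.

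We now explain the proofs and the structure of the paper. Our upper bounds are variations on Klee's greedy construction \cite{Klee}, as developed in \cite{Swanepoel,DRS,DRSS}: an uncovered point is covered by a ball whose centre is displaced in a new direction. Our lower bounds start from the observation, used in \cite{Swanepoel} and \cite[Theorem 5.10]{DRSS}, that many centres gather around a deep hole. Those papers only exploit that \emph{differences} of centres are long, which is true for every packing. To separate $\gamma^*$ from $\gamma$ we use other integer combinations, and we do so in two ways.

In Section \ref{sec:hilbert} we work at a point of order two modulo the lattice. There the centres come in opposite pairs, so \emph{sums} must be long too. This bounds $\gamma^*$ from below in terms of the symmetric Kottman constant and leads to Theorem \ref{mth:A}.

Theorem \ref{mth:B} occupies Sections \ref{sec:upper} and \ref{sec:lower}. The former constructs packings in long $\ell_1$-sums. In the latter we build a norm for which there are $\kappa$ unit vectors far from each other, although among any $\kappa$ vectors of the unit ball there are $2k$ with a short sum $x^1+\dots+x^k-x^{k+1}-\dots-x^{2k}$. The first property is what an arbitrary packing needs, and the second obstructs lattices. The norm is defined from a colouring of pairs that comes from Shelah's scales \cite{Shelah}. Anti-Ramsey colourings have been used before to construct non-separable spaces, for instance in \cite{SS,KW}. Section \ref{sec:problems} lists what remains open.

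\section{Preliminaries}\label{sec:prelim}

All spaces are real, and $B_\X$ is the closed unit ball of $\X$. Cardinals are identified with initial ordinals. The space of finitely supported real functions on a cardinal $\kappa$ is $c_{00}(\kappa)$, and $(e_s)_{s<\kappa}$ is its canonical basis.

\subsection{Packing and covering constants}
A set $\D\subseteq\X$ is \emph{$r$-separated} if its distinct points are at distance at least $r$. It is \emph{$\varrho$-dense} if the closed balls of radius $\varrho$ centred in $\D$ cover $\X$. Thus $\gamma(\X)$ is the infimum of all $\varrho$ such that $\X$ contains a $2$-separated $\varrho$-dense set, and $\gamma^*(\X)$ is the same infimum over subgroups. A $2$-separated $1$-dense set is precisely the set of centres of a tiling by unit balls. By scaling, $2/\gamma(\X)$ is the supremum of all $r$ such that $\X$ contains an $r$-separated $1$-dense set, and likewise for $2/\gamma^*(\X)$.

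\begin{remark}\label{rmk:imitate}
Let $\Lambda$ be a subgroup of $\X$, let $v\notin\Lambda$, and suppose that $\D=\Lambda\cup(\Lambda+v)$ is $2$-separated and $\varrho$-dense. Then $\{(d+nv,n)\colon d\in\Lambda,\ n\in\ZZ\}$ is a $2$-separated subgroup of $\X\oplus_\infty\R$. Any two consecutive layers of it project onto a translate of $\D$, so it is $\varrho$-dense. In particular, the set in \cite{AD} gives $\gamma^*(\ell_2^5\oplus_\infty\R)<\gamma^*(\ell_2^5)$. Hence lower bounds for $\gamma^*$ do not pass to direct sums.
\end{remark}

\subsection{The symmetric Kottman constant}
Following Castillo and Papini \cite{CP}, we let $K^s(\X)$ be the supremum of all $r$ such that some sequence $(y_n)$ in $B_\X$ satisfies $\|y_n\pm y_m\|\geq r$ for all $n\neq m$. Clearly $K^s(\X)\leq2$. If only differences are considered, one obtains Kottman's constant, which can be strictly larger; see \cite{CP,HKR}.

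\subsection{Scales}\label{sec:scales}
For ordinal-valued functions $f,g$ on $\omega_1$, write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i<\omega_1$. Apart from the $\Delta$-system lemma, the only result from set theory that we need is the following, see \cite[Chapter II]{Shelah} or \cite[Section 2]{AM}.

\begin{theorem}[Shelah]\label{thm:scale}
Let $\lambda$ be a singular cardinal of cofinality $\omega_1$. There are an increasing sequence $(\lambda_i)_{i<\omega_1}$ of infinite regular cardinals with supremum $\lambda$, and functions $(f_s)_{s<\lambda^+}$ in $\prod_{i<\omega_1}\lambda_i$, such that:
\begin{enumerate}
\item $f_s<^*f_t$ whenever $s<t<\lambda^+$;
\item for each $h\in\prod_{i<\omega_1}\lambda_i$ there is $s<\lambda^+$ with $h<^*f_s$.
\end{enumerate}
\end{theorem}

We apply this with $\lambda=\beth_{\omega_1}$. This is a strong limit cardinal of uncountable cofinality, so $\lambda^\omega=\lambda$ and $(\lambda^+)^\omega=\lambda^+$. Properties (i) and (ii) are preserved if the index $i$ is restricted to an unbounded subset of $\omega_1$. Since a product of countably many cardinals below $\lambda$ is smaller than $\lambda$, we may therefore assume that
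\begin{equation}\label{eq:thin}
\Big|\prod_{j<i}\lambda_j\Big|<\lambda_i\qquad\text{for all }i<\omega_1.
\end{equation}

\section{Symmetric separation and lattice packings of $\ell_2$}\label{sec:hilbert}

In this section we prove Theorem \ref{mth:A}. We start with a general lower bound that is specific to lattices. Its hypothesis is satisfied by all spaces that are $\phi_2$-octahedral in the sense of \cite[Section 5]{DRSS}.

\begin{theorem}\label{thm:torsion}
Let $\X$ be a normed space with the following property: for every finite set $F\subseteq\X$ and all $\delta,\e>0$ there is a unit vector $x$ such that
\begin{equation}\label{eq:growth}
\|f+\delta x\|\geq\big(\|f\|^2+\delta^2\big)^{1/2}-\e\qquad\text{for all }f\in F.
\end{equation}
Then
\[
\gamma^*(\X)\geq\frac{1}{K^s(\X)}+\frac{K^s(\X)}{4}.
\]
\end{theorem}

\begin{proof}
Write $K=K^s(\X)$, and let $\Lambda$ be an $r$-separated $1$-dense subgroup, $r>0$. A non-zero element of $\Lambda$ cannot be halved indefinitely within $\Lambda$, so there is $v\in\Lambda\setminus2\Lambda$. Put $u=v/2$. For $d\in\Lambda$ the vector $v-2d\in\Lambda$ is non-zero, whence
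\[
\|u-d\|\geq r/2\qquad\text{for all }d\in\Lambda.
\]
In particular $r\leq2$. Fix $\delta>(1-r^2/4)^{1/2}$ and let $\Q=\{d\in\Lambda\colon\|u-d\|\leq1+\delta\}$.

We claim that $\Q$ is infinite. Otherwise, \eqref{eq:growth} with $F=u-\Q$ and a small $\e$ gives a unit vector $x$ such that $\|u+\delta x-d\|>1$ for all $d\in\Q$. The same inequality holds for $d\in\Lambda\setminus\Q$ by the triangle inequality. This contradicts the $1$-density of $\Lambda$.

We can thus choose a sequence $(y_n)$ in $\Q-u$ with $y_n\neq\pm y_m$ for $n\neq m$. Since $2u\in\Lambda$, both $y_n-y_m$ and $y_n+y_m$ are non-zero elements of $\Lambda$. Hence $r\leq(1+\delta)K$, and by the choice of $\delta$,
\[
r\leq\Big(1+\sqrt{1-r^2/4}\Big)K.
\]
Write $r=4t/(1+t^2)$ with $t\in(0,1]$. Then $1+\sqrt{1-r^2/4}=2/(1+t^2)$, so the last inequality says that $t\leq K/2$. The function $t\mapsto t+1/t$ decreases on $(0,1]$, and therefore
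\[
\frac2r=\frac12\Big(t+\frac1t\Big)\geq\frac K4+\frac1K.\qedhere
\]
\end{proof}

\subsection{Sums of Bynum's space}
Let $|\cdot|$ be the Euclidean norm of $\ell_2$, and let $y^+,y^-$ be the positive and negative parts of $y\in\ell_2$. The equivalent norm $|y^+|+|y^-|$ was introduced by Bynum \cite{Bynum}. For $N\geq1$, let $\X_N$ be the space of all $x=(x_1,\dots,x_N)\in(\ell_2)^N$, with the norm
\[
\|x\|=\sum_{i=1}^N\big(|x_i^+|+|x_i^-|\big).
\]
This norm lies between the Euclidean norm of $(\ell_2)^N$ and $\sqrt{2N}$ times it, so $\X_N$ is isomorphic to $\ell_2$. We write $x(i,m)$ for the $m$-th coordinate of the block $x_i$, and $e_{i,m}$ for the corresponding unit vector.

\begin{lemma}\label{lem:Ks}
For every $N$, the space $\X_N$ satisfies the hypothesis of Theorem \ref{thm:torsion}, and $K^s(\X_N)\leq\sqrt{8/3}$.
\end{lemma}

\begin{proof}
By density it suffices to verify \eqref{eq:growth} for finitely supported vectors. Take $m$ beyond all coordinates that occur in $F$, and let $x=\frac1N\sum_ie_{i,m}$. For $f\in F$,
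\[
\|f+\delta x\|=\sum_{i=1}^N\Big(\big(|f_i^+|^2+\delta^2/N^2\big)^{1/2}+|f_i^-|\Big)\geq\big(\|f\|^2+\delta^2\big)^{1/2},
\]
by the triangle inequality for the planar vectors $(|f_i^+|,\delta/N)$ and $(|f_i^-|,0)$.

Now let $(y_n)\subseteq B_{\X_N}$ satisfy $\|y_n\pm y_m\|\geq r$ for $n\neq m$, and fix $\e>0$. Pass to a weakly convergent subsequence. After a further extraction, the gliding hump argument gives vectors $w,z_1,z_2,\dots$ with pairwise disjoint supports such that $\|y_n-w-z_n\|\leq\e$. We may also assume that $|(z_n)_i^\pm|$ converges to some $b_i^\pm$, for each $i$ and each sign. Put $a_i^\pm=|w_i^\pm|$. As $n\neq m$ tend to infinity,
\begin{align*}
\|w+z_n\|&\to\sum_{i,\pm}\big((a_i^\pm)^2+(b_i^\pm)^2\big)^{1/2},\\
\|z_n-z_m\|&\to2\sum_i\big((b_i^+)^2+(b_i^-)^2\big)^{1/2}\leq\sum_{i,\pm}2b_i^\pm,\\
\|2w+z_n+z_m\|&\to\sum_{i,\pm}\big(4(a_i^\pm)^2+2(b_i^\pm)^2\big)^{1/2}.
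\end{align*}
The first limit is at most $1+\e$, and the other two are at least $r-2\e$. By the concavity of the square root, all $\alpha,\beta\geq0$ satisfy
\[
\tfrac13\cdot2\beta+\tfrac23\big(4\alpha^2+2\beta^2\big)^{1/2}\leq\big(\tfrac83\alpha^2+\tfrac83\beta^2\big)^{1/2}.
\]
Summing over $i$ and the signs, we obtain $r-2\e\leq\sqrt{8/3}\,(1+\e)$.
\end{proof}

We turn to the non-lattice packing. All centres will be displaced in \emph{positive} new directions, a restriction that a subgroup cannot respect. This keeps a new centre far from all but a bounded number of old ones, and the $\ell_1$-sum takes care of the exceptions.

\begin{proposition}\label{prop:XN}
If $\eta\in(0,1]$ and $N\geq10/\eta^3$, then $\gamma(\X_N)\leq1+\eta$.
\end{proposition}

\begin{proof}
Suppose that $f$ is finitely supported and that $m$ lies beyond all its coordinates. Then $\|f+e_{i,m}\|=\|f\|-|f_i^+|+(|f_i^+|^2+1)^{1/2}$, and consequently
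\begin{equation}\label{eq:three}
\|f+e_{i,m}\|\geq\max\Big\{\|f\|,\ \ 1+\sum_{l=1}^N|f_l^-|,\ \ \|f\|+1-|f_i^+|\Big\}.
\end{equation}

Let $(u_n)$ be a dense sequence of finitely supported vectors. We choose centres recursively. At step $n$, if $u_n$ is within distance $1$ of a centre chosen earlier, we do nothing. Otherwise we take $m_n$ beyond all coordinates of $u_n$ and of the earlier centres, and we add the centre
\[
d_n=u_n+e_{i_n,m_n}.
\]
We show that the block $i_n$ can be chosen so that $\|d_n-d_j\|\geq2-\eta$ for every earlier centre $d_j$.

Put $f^j=u_n-d_j$, so that $\|f^j\|>1$ and $d_n-d_j=f^j+e_{i_n,m_n}$. If $\|f^j\|\geq2$, the first bound in \eqref{eq:three} suffices. If $u_n(i_j,m_j)\leq\eta$, then $f^j(i_j,m_j)\leq\eta-1$, and the second bound suffices. In both cases the choice of $i_n$ is irrelevant. It remains to deal with the set
\[
J=\{j\colon d_j\text{ is an earlier centre},\ \|f^j\|<2,\ u_n(i_j,m_j)>\eta\}.
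\]
Assume that $J\neq\emptyset$ and let $j_0=\min J$. For $j\in J\setminus\{j_0\}$ we have $d_{j_0}(i_j,m_j)=0$. Hence $f^{j_0}$ has at least $|J|-1$ coordinates larger than $\eta$. Its Euclidean norm is less than $2$, so
\[
|J|\leq1+4/\eta^2\leq5/\eta^2.
\]
For each $j\in J$, fewer than $2/\eta$ blocks $i$ satisfy $|(f^j)_i^+|>\eta$. Altogether this excludes fewer than $10/\eta^3\leq N$ blocks. If $i_n$ is any other block, the third bound in \eqref{eq:three} gives $\|d_n-d_j\|\geq2-\eta$ for all $j\in J$.

The set of all centres is $(2-\eta)$-separated. It has a point within distance $1$ of each $u_n$, so it is $\varrho$-dense for every $\varrho>1$. Thus $\gamma(\X_N)\leq2/(2-\eta)\leq1+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth:A}]
By Proposition \ref{prop:XN}, $\gamma(\X_N)\leq1+\e$ for large $N$. The function $K\mapsto1/K+K/4$ decreases on $(0,2]$, so Theorem \ref{thm:torsion} and Lemma \ref{lem:Ks} give
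\[
\gamma^*(\X_N)\geq\sqrt{\tfrac38}+\tfrac14\sqrt{\tfrac83}=\frac{5}{2\sqrt6}.\qedhere
\]
\end{proof}

\begin{remark}
Both constants are continuous in the Banach--Mazur distance \cite[Fact 2.5]{DRSS}. Hence $\gamma<\gamma^*$ on a non-empty open set of equivalent norms on $\ell_2$, and this set contains uniformly convex norms.
\end{remark}

\section{Constructions of packings in long $\ell_1$-sums}\label{sec:upper}

The next result provides both upper bounds in Theorem \ref{mth:B}. Its point is that, in a sum of length $\omega_1$, the separation of a greedy packing only depends on how the new directions within one summand are placed relative to each other.

\begin{theorem}\label{thm:upper}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. Let $\Y$ be the completion of $c_{00}(\kappa)$ under a norm such that $\|e_s\|=1$ and $|y(s)|\leq\|y\|$ for all $s$ and $y$. Let $\Z$ be a Banach space of density at most $\kappa$, and put
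\[
\X=\Z\oplus_1\Big(\bigoplus_{1\leq\xi<\omega_1}\Y\Big)_{\ell_1}.
\]
Let $\sigma,\tau\in(0,2]$.
\begin{enumerate}
\item If $\|e_s-e_t\|\geq\sigma$ for all $s\neq t$, then $\X$ contains a $\sigma$-separated $1$-dense set.
\item If $\|y\|\geq\tau$ for every integer-valued $y\in c_{00}(\kappa)$ with at least two non-zero coordinates, then $\X$ contains a $\tau$-separated $1$-dense subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x\in\X$ as $(x_\xi)_{\xi<\omega_1}$, with $x_0\in\Z$. For $\xi\geq1$, let $e_{\xi,s}$ be the copy of $e_s$ in the block $\xi$. The coordinate functionals extend to $\Y$ with norm $1$. For each $x\in\X$, only countably many blocks are non-zero, and only countably many $s$ satisfy $x_\xi(s)\neq0$ for some $\xi\geq1$. We say that such an $s$ \emph{occurs} in $x$. Since $\kappa^\omega=\kappa$, we can enumerate $\X=\{u_\alpha\}_{\alpha<\kappa}$.

The two constructions follow the same recursion. At stage $\alpha$, let $\D_\alpha$ be the set of centres chosen before $\alpha$ in case (i), and the subgroup that they generate in case (ii). If some point of $\D_\alpha$ is within distance $1$ of $u_\alpha$, we do nothing. Otherwise we choose $\xi_\alpha\geq1$ such that $u_\alpha$ vanishes in all blocks $\xi\geq\xi_\alpha$. We also choose $s_\alpha<\kappa$ that occurs in no earlier centre, which is possible as $\kappa$ is uncountable. Then we add the centre
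\[
d_\alpha=u_\alpha+e_{\xi_\alpha,s_\alpha}.
\]
The ordinals $s_\alpha$ are pairwise distinct, and $\D=\bigcup_{\alpha<\kappa}\D_\alpha$ is $1$-dense. It remains to check the separation.

Suppose that $d_\alpha$ is defined and let $d\in\D_\alpha$. Write $d=\sum_\beta n_\beta d_\beta$ as a finite combination of distinct earlier centres with non-zero integer coefficients. In case (i) this is just $d=d_\beta$. Let $\xi$ be the largest of the corresponding $\xi_\beta$, with $\xi=0$ for the empty combination. Then $d$ vanishes in all blocks above $\xi$. If $\xi\geq1$, its block of index $\xi$ is the non-zero integer-valued vector
\[
y=\sum_{\beta\colon\xi_\beta=\xi}n_\beta e_{s_\beta}.
\]
There are three possibilities.
\begin{itemize}
\item If $\xi<\xi_\alpha$, then $u_\alpha-d$ vanishes in the block $\xi_\alpha$, so $\|d_\alpha-d\|=\|u_\alpha-d\|+1>2$.
\item If $\xi>\xi_\alpha$, then the block $\xi$ of $d_\alpha-d$ equals $-y$, and the block $\xi_\alpha$ has $s_\alpha$-th coordinate equal to $1$. Each of these blocks has norm at least $1$, so $\|d_\alpha-d\|\geq2$.
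\item If $\xi=\xi_\alpha$, then the block $\xi$ of $d_\alpha-d$ equals $e_{s_\alpha}-y$. Its norm is at least $\sigma$ in case (i), and at least $\tau$ in case (ii).
\end{itemize}
This proves (i). In case (ii), each element of $\D_{\alpha+1}\setminus\D_\alpha$ is, up to sign, of the form $nd_\alpha-d$ with $n\geq1$ and $d\in\D_\alpha$. We have just treated $n=1$. If $n\geq2$, this vector has a coordinate equal to $n$, so its norm is at least $2$. Thus all non-zero elements of $\D$ have norm at least $\tau$.
\end{proof}

\section{Short signed sums and lower bounds on $\gamma^*(\X)$}\label{sec:lower}

Throughout this section $\lambda=\beth_{\omega_1}$ and $\kappa=\lambda^+$, and $(\lambda_i)$, $(f_s)$ are as in Section \ref{sec:scales}. Recall that $\kappa$ is regular and $\kappa^\omega=\kappa$. Given an integer $m\geq1$, we use the signs
\[
\theta_1=\dots=\theta_m=1,\qquad\theta_{m+1}=\dots=\theta_{2m}=-1.
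\]

\subsection{A colouring}
Fix a function $\chi\colon\omega_1\to\{-1,1\}$ that takes each value on an unbounded set. For distinct $s,t<\kappa$ put
\[
\Delta(s,t)=\min\{i<\omega_1\colon f_s(i)\neq f_t(i)\},\qquad c(s,t)=\chi(\Delta(s,t)).
\]
Colourings of this kind, and the Claim in the next proof, are standard in the partition calculus at successors of singular cardinals \cite{Shelah,Eisworth}. We need a version that also controls the colours seen from every other point of $\kappa$, so we give the whole argument. For a set $A\subseteq\kappa$ of size $J$, we list its elements as $A(1)<\dots<A(J)$.

\begin{lemma}\label{lem:colour}
Let $J,m\geq1$ and let $\A$ be a family of $\kappa$ pairwise disjoint subsets of $\kappa$ of size $J$. Then there are distinct $A_1,\dots,A_{2m}\in\A$ and pairwise disjoint sets $U_1,\dots,U_J\subseteq\kappa$ such that, for every $j\leq J$:
\begin{enumerate}
\item $A_l(j)\in U_j$ for all $l$;
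\item if $s\in\kappa\setminus U_j$, then $c(s,\cdot)$ is constant on $U_j$;
\item $c(A_l(j),A_{l'}(j))=-\theta_l\theta_{l'}$ whenever $l\neq l'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{trace} of $A$ at level $i<\omega_1$ is the tuple $(f_{A(1)}\cut i,\dots,f_{A(J)}\cut i)$. By \eqref{eq:thin}, there are fewer than $\lambda_i$ traces at level $i$, and hence at most $\lambda$ traces altogether.

Every $A$ has a trace whose $J$ entries are distinct. Shrinking $\A$, we may thus assume that all its members have the same trace $(\nu_1,\dots,\nu_J)$ at some level $i_0$, and that the $\nu_j$ are distinct. The sets $U_j=\{s<\kappa\colon f_s\cut i_0=\nu_j\}$ are pairwise disjoint, and (i) holds for any choice of members of $\A$. If $s\notin U_j$ and $t\in U_j$, then $\Delta(s,t)$ is the first place where $f_s$ differs from $\nu_j$. This gives (ii).

Next, discard all members of $\A$ having a trace that is shared by at most $\lambda$ members of $\A$. At most $\lambda$ sets are discarded. Afterwards, each trace of a member of $\A$ is shared by $\kappa$ members of $\A$.

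\begin{claim*}
Let $\B\subseteq\A$ have cardinality $\kappa$. For every sufficiently large $i<\omega_1$ there is an infinite subfamily of $\B$ in which any two distinct members $A,A'$ satisfy $\Delta(A(j),A'(j))=i$ for all $j\leq J$.
\end{claim*}

To prove the Claim, put $g_A(i)=\min_jf_{A(j)}(i)$. Let $I$ be the set of those $i$ for which $\{g_A(i)\colon A\in\B\}$ is bounded in $\lambda_i$. Let $h(i)$ be the supremum of this set for $i\in I$, and $h(i)=0$ otherwise. Choose $s<\kappa$ with $h<^*f_s$. Since the members of $\B$ are pairwise disjoint, some $A\in\B$ lies entirely above $s$. Then $h<^*g_A$, which shows that $I$ is bounded in $\omega_1$.

Let $i\notin I$. As $\lambda_i$ is regular and there are fewer than $\lambda_i$ traces at level $i$, the values $g_A(i)$ remain unbounded in $\lambda_i$ when $A$ ranges over the members of $\B$ with one suitable trace at level $i$. Among these members, choose an infinite sequence in which each new $g_A(i)$ exceeds all the values $f_{A'(j)}(i)$ of the previous terms $A'$. This proves the Claim.

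Apply the Claim to $\A$ at a level $i$ with $\chi(i)=1$. We obtain $A^+,A^-\in\A$ such that $\Delta(A^+(j),A^-(j))=i$ for all $j$. Let $\B^\pm$ consist of the members of $\A$ that have the same trace as $A^\pm$ at level $i+1$. These two families are disjoint and have cardinality $\kappa$. Moreover, $c(A(j),A'(j))=1$ for all $A\in\B^+$, $A'\in\B^-$, and all $j$. Finally, apply the Claim to $\B^+$ and to $\B^-$ at a level where $\chi=-1$. This gives $A_1,\dots,A_m\in\B^+$ and $A_{m+1},\dots,A_{2m}\in\B^-$ that satisfy (iii).
\end{proof}

\subsection{The norm}
Fix $1\leq a\leq b<2$ and put
\[
\sigma=2/a,\qquad\tau=2/b,\qquad\text{so that}\qquad1<\tau\leq\sigma\leq2.
\]
Choose an integer $k\geq1$, and then $p\in[1,\infty)$, such that
\begin{equation}\label{eq:kp}
1+1/k\leq\tau\qquad\text{and}\qquad(2k)^{1/p}\leq\tau.
\end{equation}
For $y\in c_{00}(\kappa)$ and distinct $s,t<\kappa$, define
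\[
g_{s,t}(y)=y(s)-y(t)+\frac1{4k}\sum_{q\neq s,t}\big(c(s,q)-c(t,q)\big)y(q).
\]
Let $\Y$ be the completion of $c_{00}(\kappa)$ under the norm
\[
\|y\|=\sup_{s\neq t}\ \max\Big\{|y(s)|+(\tau-1)|y(t)|,\ \ \frac\sigma2\,|g_{s,t}(y)|\Big\}.
\]
The functional $g_{s,t}$ is there to separate $e_s$ from $e_t$. The last sum in its definition is small on each basis vector, but on $2k$ well-placed vectors it cancels half of the leading term.

Since $|g_{s,t}(e_q)|\leq1$ for all $q$, we have $\|e_q\|=1$, and clearly $|y(s)|\leq\|y\|$. Also $g_{s,t}(e_s-e_t)=2$, so $\|e_s-e_t\|\geq\sigma$. Finally, an integer-valued vector with two non-zero coordinates has norm at least $1+(\tau-1)=\tau$. Hence $\Y$ satisfies all the assumptions of Theorem \ref{thm:upper}.

\begin{lemma}\label{lem:cancel}
Let $m\in\{1,k\}$, let $A_1,\dots,A_{2m}$ be as in Lemma \ref{lem:colour}, and let $\mu_1,\dots,\mu_J\in\R$. Put $M=\max_j|\mu_j|$ and
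\[
z=\sum_{l=1}^{2m}\theta_l\sum_{j=1}^J\mu_je_{A_l(j)}.
\]
Then $\|z\|\leq\tau M$ if $m=k$, and $\|z\|\leq\sigma M$ if $m=1$.
\end{lemma}

\begin{proof}
All coordinates of $z$ have modulus at most $M$, so $|z(s)|+(\tau-1)|z(t)|\leq\tau M\leq\sigma M$. To estimate $g_{s,t}(z)$, put
\[
h_s(y)=y(s)+\frac1{4k}\sum_{q\neq s}c(s,q)y(q).
\]
Then $g_{s,t}(z)=h_s(z)-h_t(z)+\frac{c(s,t)}{4k}\big(z(s)-z(t)\big)$, and therefore
\begin{equation}\label{eq:gh}
|g_{s,t}(z)|\leq|h_s(z)|+|h_t(z)|+\frac M{2k}.
\end{equation}

Write $z=\sum_j\mu_jz^j$, where $z^j=\sum_l\theta_le_{A_l(j)}$, and fix $s<\kappa$. If $s\notin U_j$, then $h_s(z^j)=0$, by Lemma \ref{lem:colour}(i) and (ii) and because $\sum_l\theta_l=0$. As the sets $U_j$ are disjoint, at most one index $j$ contributes to $h_s(z)$. For this $j$, if $s=A_l(j)$ for some $l$, then Lemma \ref{lem:colour}(iii) gives
\[
h_s(z^j)=\theta_l-\frac1{4k}\sum_{l'\neq l}\theta_l\theta_{l'}^2=\theta_l\Big(1-\frac{2m-1}{4k}\Big).
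\]
If $s$ is none of the points $A_l(j)$, then trivially $|h_s(z^j)|\leq\frac{2m}{4k}$. Since $m\leq k$, the first of these two bounds is the larger one. Hence
\[
|h_s(z)|\leq\Big(1-\frac{2m-1}{4k}\Big)M\qquad\text{for every }s<\kappa.
\]
By \eqref{eq:gh},
\[
|g_{s,t}(z)|\leq\Big(2-\frac{m-1}{k}\Big)M.
\]
For $m=1$ the right-hand side is $2M$, so $\frac\sigma2|g_{s,t}(z)|\leq\sigma M$. For $m=k$ it is $(1+1/k)M\leq\tau M$, and $\sigma/2\leq1$.
\end{proof}

The space that proves Theorem \ref{mth:B} is
\begin{equation}\label{eq:X}
\X=\ell_p(\kappa)\oplus_1\Big(\bigoplus_{1\leq\xi<\omega_1}\Y\Big)_{\ell_1}.
\end{equation}
We regard $\ell_p(\kappa)$ as the block of index $0$. The cancellation in Lemma \ref{lem:cancel} extends to arbitrary large families in $\X$.

\begin{proposition}\label{prop:short}
Let $(x^\alpha)_{\alpha<\kappa}$ be a family in $B_\X$ and let $\e>0$.
\begin{enumerate}
\item There are distinct $\alpha,\beta<\kappa$ with $\|x^\alpha-x^\beta\|\leq\sigma+\e$.
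\item There are distinct $\alpha_1,\dots,\alpha_{2k}<\kappa$ with
\[
\big\|x^{\alpha_1}+\dots+x^{\alpha_k}-x^{\alpha_{k+1}}-\dots-x^{\alpha_{2k}}\big\|\leq\tau+\e.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=1$ and $C=\sigma$ in case (i), and let $m=k$ and $C=\tau$ in case (ii). By \eqref{eq:kp}, $(2m)^{1/p}\leq C$ in both cases. After moving each vector by at most $\e/(2k)$ within $B_\X$, we may assume that every $x^\alpha$ is a finitely supported rational-valued function on $\omega_1\times\kappa$. It then suffices to find distinct $\alpha_1,\dots,\alpha_{2m}$ such that $z=\sum_l\theta_lx^{\alpha_l}$ has norm at most $C$.

Consider the finite sets $F_\alpha=\bigcup_\xi\supp(x^\alpha_\xi)\subseteq\kappa$. By the $\Delta$-system lemma, after passing to a subfamily of cardinality $\kappa$, we can write $F_\alpha=F\cup A^\alpha$. Here the sets $A^\alpha$ are pairwise disjoint, disjoint from $F$, and of the same size $J$. There are only $\omega_1$ possibilities for the restriction of $x^\alpha$ to $\omega_1\times F$ and for the array $\big(x^\alpha_\xi(A^\alpha(j))\big)_{\xi,j}$. Passing to a further subfamily of cardinality $\kappa$, we obtain
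\[
x^\alpha_\xi=w_\xi+\sum_{j=1}^J\mu_{\xi,j}\,e_{A^\alpha(j)}\qquad(\xi<\omega_1),
\]
where $w_\xi$ is supported in $F$, and neither $w_\xi$ nor $\mu_{\xi,j}$ depends on $\alpha$.

If $J=0$, any choice of indices gives $z=0$. Otherwise, apply Lemma \ref{lem:colour} to the sets $A^\alpha$ and let $\alpha_1,\dots,\alpha_{2m}$ be the indices that it selects. The vectors $w_\xi$ cancel in $z$. For $\xi\geq1$, Lemma \ref{lem:cancel} yields
\[
\|z_\xi\|\leq C\max_j|\mu_{\xi,j}|\leq C\|x^{\alpha_1}_\xi\|.
\]
In the block $\ell_p(\kappa)$, the disjointness of the sets $A^\alpha$ gives
\[
\|z_0\|=(2m)^{1/p}\Big(\sum_j|\mu_{0,j}|^p\Big)^{1/p}\leq C\|x^{\alpha_1}_0\|.
\]
Summing over $\xi$, we conclude that $\|z\|\leq C\|x^{\alpha_1}\|\leq C$.
\end{proof}

\subsection{Proof of Theorem \ref{mth:B}}
The role of the summand $\ell_p(\kappa)$ is to force $\kappa$ centres to gather around a deep hole. The following lemma is a special case of the argument in \cite[Theorem 5.10]{DRSS}, which in turn builds on \cite{Swanepoel}. We include the short proof.

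\begin{lemma}\label{lem:hole}
Let $\X$ be as in \eqref{eq:X}, let $\D\subseteq\X$ be $2$-separated and $\varrho$-dense, and let $\delta>0$. Then some ball of radius $\varrho+2\delta$ contains $\kappa$ points of $\D$.
\end{lemma}

\begin{proof}
Let $R=\sup_{x\in\X}\dist(x,\D)$, so that $0<R\leq\varrho$. Choose $\eta\in(0,\min\{\delta,R\})$ with $(R-\eta)^p+\delta^p>(R+\eta)^p$, and then $u\in\X$ with $\dist(u,\D)>R-\eta$. Suppose that
\[
\Q=\{d\in\D\colon\|u-d\|\leq R+2\delta\}
\]
has fewer than $\kappa$ elements. Then there is $s<\kappa$ such that $(u-d)_0(s)=0$ for all $d\in\Q$. Let $e$ be the vector $e_s$ of the block $\ell_p(\kappa)$, and take $d\in\D$ with $\|u+\delta e-d\|\leq R+\eta$. By the triangle inequality, $d\in\Q$. Put $t=\|(u-d)_0\|$ and $t'=\|u-d\|-t$. The triangle inequality in $\ell_p^2$ gives
\[
\|u+\delta e-d\|=(t^p+\delta^p)^{1/p}+t'\geq\big(\|u-d\|^p+\delta^p\big)^{1/p}>R+\eta,
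\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth:B}]
Let $\X$ be as in \eqref{eq:X}. By Theorem \ref{thm:upper}, it contains a $\sigma$-separated $1$-dense set and a $\tau$-separated $1$-dense subgroup. Multiplying them by $a$ and by $b$ respectively, we obtain a $2$-separated $a$-dense set and a $2$-separated $b$-dense subgroup. It remains to show that neither can be improved.

Let $\D$ be $2$-separated and $\varrho$-dense, and fix $\delta,\e>0$. By Lemma \ref{lem:hole}, there are $u\in\X$ and a set $\Q\subseteq\D$ of cardinality $\kappa$ such that the vectors
\[
\frac{d-u}{\varrho+2\delta}\qquad(d\in\Q)
\]
belong to $B_\X$. Proposition \ref{prop:short}(i) gives $2\leq(\sigma+\e)(\varrho+2\delta)$. Letting $\delta,\e\to0$, we get $\varrho\geq a$. Hence $\gamma(\X)=a$.

Suppose now that $\D$ is also a subgroup. As $\kappa$ is uncountable, we may shrink $\Q$, keeping its cardinality, so that it is linearly independent over the rationals. By Proposition \ref{prop:short}(ii), there are distinct $d_1,\dots,d_{2k}\in\Q$ such that
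\[
v=d_1+\dots+d_k-d_{k+1}-\dots-d_{2k}
\]
has norm at most $(\tau+\e)(\varrho+2\delta)$; the point $u$ has cancelled because the signs add up to zero. The vector $v$ is a non-zero element of $\D$, so $\|v\|\geq2$. Letting $\delta,\e\to0$, we get $\varrho\geq b$. Hence $\gamma^*(\X)=b$.

Finally, when $a=1$ the set given by Theorem \ref{thm:upper}(i) is $2$-separated and $1$-dense, so the unit balls centred at its points tile $\X$.
\end{proof}

\section{Open problems}\label{sec:problems}

Theorem \ref{mth:B} realises every pair permitted by \eqref{eq:trivial} with $\gamma^*<2$, and the pair $(2,2)$ occurs in \cite[Theorem B]{DRSS}. Only one edge of the triangle is left.

\begin{problem}
Is there an infinite-dimensional Banach space with $\gamma(\X)<\gamma^*(\X)=2$?
\end{problem}

Our construction cannot reach this edge. The summand $\ell_p(\kappa)$, on which Lemma \ref{lem:hole} depends, already forces $\gamma^*(\X)<2$, by \cite[Theorem 5.8 and Proposition 6.1]{DRSS}.

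In the separable case, Theorem \ref{mth:A} gives packings close to tilings and a gap of fixed size. We have not tried to optimise that gap.

\begin{problem}
Is there a separable Banach space with $\gamma(\X)=1<\gamma^*(\X)$? How large can the ratio $\gamma^*(\X)/\gamma(\X)$ be for separable spaces?
\end{problem}

Lastly, in each fixed finite dimension, compactness and the Venkov--McMullen theorem show that $\gamma^*$ is close to $1$ whenever $\gamma$ is. Our packings need infinitely many new directions, so they do not decide whether this holds uniformly in the dimension.

\begin{problem}
Are there finite-dimensional normed spaces $\X_n$ such that $\gamma(\X_n)\to1$ and $\inf_n\gamma^*(\X_n)>1$?
\end{problem}

\end{document}
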